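\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Singular limit measures and the pointwise ergodic theorem in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of positive integers is \emph{$L^1$-good} if the ergodic averages
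along $S$ converge almost everywhere for every integrable function in every
probability measure preserving system. For such a set and a real $\alpha$, the
points $s\alpha$, $s\in S$, have a limit distribution $\mu_{S,\alpha}$ modulo
$1$. We ask which measures arise in this way.

We prove that $\mu_{S,\alpha}$ can be singular: for every irrational $\alpha$
there is an $L^1$-good set for which the points $s\alpha$ accumulate only on a
Cantor set of Hausdorff dimension at most $2/3$. The method also gives an
$L^1$-good set which, for infinitely many primes $p$, eventually stays in
$O(p^{2/3})$ residue classes modulo $p$. So the omission of residue classes,
the starting point of the $L^1$ counterexamples along the squares and the
primes, is not by itself an obstruction. In the opposite direction, we show
that the limit measure alone can rule out the $L^1$ theorem. Two measures with
the same support can fall on opposite sides. Finally, every absolutely
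continuous probability measure is the limit measure of an $L^1$-good set at any
given irrational $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction, main results}

We follow the notation of Lesigne, Quas, Rosenblatt and Wierdl \cite{LQRW}. The
average of a function over a finite set $S$ is
\[
  \A_{s\in S}f(s):=\frac1{\#S}\sum_{s\in S}f(s).
\]
An interval used as an index set stands for the integers it contains, and
$S(N):=S\cap[1,N]$. We write $\T=\R/\Z$, $\lambda$ for its Haar probability
measure, and $\e(\beta):=e^{2\pi i\beta}$. A dynamical system $(X,\m,T)$ is a
probability space with a measure preserving transformation.

\subsection{$L^1$-good sets, main question}

An infinite set $S\subset\N$ is \emph{good} if the weak limit
\[
  \mu_{S,\alpha}:=\lim_N\A_{s\in S(N)}\delta_{s\alpha}
\]
exists for every $\alpha\in\T$. Equivalently, the mean ergodic theorem holds
along $S$. We say that $S$ \emph{represents} $\mu_{S,\alpha}$ at $\alpha$. It is
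proved in \cite{LQRW} that every absolutely continuous probability measure can
be represented at every irrational $\alpha$, and that at irrational points a set
of positive upper density represents only absolutely continuous measures. Cuny
and Parreau \cite{CP} found good sets which represent singular measures at
certain $\alpha$. Our subject is the representation problem for almost
everywhere convergence in $L^1$.

\begin{defn}[$L^1$-good set]
An infinite set $S\subset\N$ is \emph{$L^1$-good} if
$\lim_N\A_{s\in S(N)}f(T^sx)$ exists almost everywhere for every dynamical
system $(X,\m,T)$ and every $f\in L^1(X)$.
\end{defn}

Applying the definition to rotations shows that an $L^1$-good set is good. By the
principles of Sawyer \cite{Saw} and Conze \cite{Con}, if the averages converge
almost everywhere for all integrable functions in one nonatomic ergodic system,
then there is a constant $C$ such that the weak type inequality
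\begin{equation}\label{eq:weak}
  \m\Bigl\{x:\sup_N\bigl|\A_{s\in S(N)}f(T^sx)\bigr|>y\Bigr\}
  \le \frac Cy\|f\|_1,\qquad y>0,
\end{equation}
holds in every dynamical system.

Examples of $L^1$-good sets of density zero were given by Bellow and Losert
\cite{BL}, Buczolich \cite{Buc}, Urban and Zienkiewicz \cite{UZ}, LaVictoire
\cite{LaV09}, Christ \cite{Chr} and, recently, Burstein, Catani and Krause
\cite{BCK}. As far as we know, all the examples in the literature have
absolutely continuous limit measures at irrational points.

The squares and the primes satisfy the pointwise theorem in $L^p$ for $p>1$
\cite{Bou,Wie}, but they are not $L^1$-good. This is due to Buczolich and
Mauldin \cite{BM} for the squares, and to LaVictoire \cite{LaV11} for the primes
and the higher powers; see \cite{Mou} for the squares of primes. These proofs
start from a singularity: modulo suitable large integers, the sequence lives in
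a small proportion of the residue classes. The two lists of examples suggest the
following question.

\begin{quest}[Main question]
Must the limit measure of an $L^1$-good set at an irrational point be absolutely
continuous?
\end{quest}

\subsection{Main results}

The answer is no. Recall that a measure on $\T$ is \emph{Rajchman} if its
Fourier coefficients tend to $0$.

\begin{thm}[An $L^1$-good set with a singular limit measure]\label{thm:main}
Let $\alpha$ be irrational and let $h(N)\to0$. There are an $L^1$-good set $S$
and a compact set $K\subset\T$ of Hausdorff dimension at most $2/3$ with the
following properties.
\begin{enumerate}
\item[(a)] The set of limit points of $(s\alpha)_{s\in S}$ is $K$, and
  $\mu_{S,\alpha}$ is a singular Rajchman measure with support $K$.
\item[(b)] $\#S(N)\ge h(N)N$ for all large $N$.
\end{enumerate}
\end{thm}

Part (b) is best possible, since by \cite{LQRW} the set must have density zero.
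The question whether a singular Rajchman measure can be represented was raised
in \cite{CP} already for good sets. Theorem~\ref{thm:main} has an arithmetic
counterpart.

\begin{thm}[An $L^1$-good set which omits most residue classes]\label{thm:res}
There is an $L^1$-good set $S$ such that, for infinitely many primes $p$, all
but finitely many elements of $S$ lie in a set of at most $2p^{2/3}$ residue
classes modulo $p$.
\end{thm}

In both theorems the limit distribution is very far from uniform on its support,
and the proof depends on this. LaVictoire's criterion for divergence
\cite[Theorem 3.1]{LaV11} assumes, besides a small set of residue classes, that
each of these classes receives a fixed fraction of its equal share. The next
theorem shows that on the torus, too, equal shares lead to divergence.

Given integers $p_j\ge2$, put $Q_0=1$ and $Q_j=p_1\cdots p_j$. The \emph{digits}
of $\theta\in\T$ are
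\[
  d_j(\theta):=\lfloor Q_j\theta\rfloor\bmod p_j.
\]
The \emph{measure with digit laws $\pi_j$} is the law of $\sum_jd_j/Q_j$, where
the $d_j\in[0,p_j)$ are independent and $d_j\bmod p_j$ has law $\pi_j$.

\begin{thm}[Measures which no $L^1$-good set represents]\label{thm:bad}
Let $L_j\ge1$ be integers, and let $\Lambda_j\subset\Z/p_j\Z$ have at least two
elements and satisfy
\begin{equation}\label{eq:overlap}
  L_j\max_{u\ne0}\frac{\#\bigl(\Lambda_j\cap(\Lambda_j+u)\bigr)}{\#\Lambda_j}
  \longrightarrow0.
\end{equation}
Let $\nu$ be the measure whose $j$th digit law is the convolution of the uniform
laws on $\Lambda_j$ and on $[0,L_j)$.

If a good set $S$ represents $\nu$ at some $\alpha$, then in every nonatomic
ergodic system there is an integrable function whose averages along $S$ diverge
on a set of positive measure.
\end{thm}

For $L_j=1$ this is the uniform measure on a Cantor set. Nothing is assumed
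about the growth of $S$ or about its limit measures at other points.

\begin{cor}[The support does not decide]\label{cor:support}
For every irrational $\alpha$ there are singular Rajchman measures $\nu$ and
$\nu'$ with the same support and the following properties. An $L^1$-good set
represents $\nu$ at $\alpha$. The measure $\nu'$ is represented at $\alpha$ by a
set along which the pointwise theorem holds for bounded functions, but no
$L^1$-good set represents it at any point.
\end{cor}

For absolutely continuous measures there is no obstruction. The following
strengthens the representation theorem of \cite{LQRW} quoted above.

\begin{thm}[Absolutely continuous measures]\label{thm:ac}
Every absolutely continuous probability measure on $\T$ is represented at every
irrational $\alpha$ by some $L^1$-good set.
\end{thm}

\subsection{Weighted averages}

As in \cite{LQRW}, we first construct a weight and then select a set at random.
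Given probability densities $\rho_0=1,\rho_1,\rho_2,\dots$ on $\T$ and integers
$0=N_0<N_1<\dots$, we use the density $\rho_j$ on the block $(N_j,N_{j+1}]$. The
relevant maximal function on $\Z$ is
\[
  \cM f(x):=\sup_{j\ge0}\ \sup_{N_j<N\le N_{j+1}}
  \A_{n\in[1,N]}\rho_j(n\alpha)|f(x+n)|.
\]

\begin{prop}[From densities to sets]\label{prop:sets}
Let $\alpha$ be irrational and let $h(N)\to0$. Let the probability densities
$\rho_j$ be step functions with $\rho_0=1$ and
\begin{equation}\label{eq:summable}
  \sum_{j\ge1}\sup_{k\in\Z}|\widehat\rho_j(k)-\widehat\rho_{j-1}(k)|<\infty,
\end{equation}
so that $\rho_j\lambda$ converges weakly to a Rajchman measure $\nu$. Suppose
each $N_j$, $j\ge1$, exceeds a certain bound depending only on $\alpha$, $h$,
$\rho_0,\dots,\rho_j$ and $N_{j-1}$. Then there is a set $S$ with the following
properties.
\begin{enumerate}
\item[(a)] In every dynamical system the averages of a bounded function along
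  $S$ converge almost everywhere, and $\mu_{S,\alpha}=\nu$.
\item[(b)] $\rho_j(s\alpha)>0$ for $s\in S\cap(N_j,N_{j+1}]$, and
  $\#S(N)\ge h(N)N$ for large $N$.
\item[(c)] If $\cM$ is of weak type $(1,1)$ on $\Z$, then $S$ satisfies
  \eqref{eq:weak} and is $L^1$-good.
\end{enumerate}
\end{prop}

The main work is to find densities with a singular limit for which $\cM$ is of
weak type $(1,1)$. We define them in Section~\ref{sec:example} and prove the key
inequality in Section~\ref{sec:max}. Proposition~\ref{prop:sets} is proved in
Section~\ref{sec:sets}, and the positive results follow in
Section~\ref{sec:proofs}. Section~\ref{sec:bad} contains the negative results.

\subsection{Future work}

We do not characterize the limit measures of $L^1$-good sets. In particular, we
do not know whether at an irrational point such a measure must be Rajchman. The
measure in Theorem~\ref{thm:main} depends on $\alpha$, and we leave open whether
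one singular measure can serve for every irrational $\alpha$.

\subsection{Summary of notation}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$p_j$, $Q_j$, $d_j$ & $j$th base, the product $p_1\cdots p_j$, $j$th digit\\
$m_j$ & number of levels in layer $j$\\
$\Lambda_{j,l}$, $H_{j,l}$, $\xi_{j,l}$ & support, height and density of level $l$ of layer $j$\\
$\xi_j$, $\kappa_j$ & $\A_{l\in[1,m_j]}\xi_{j,l}$ and $(\log p_j)^2$\\
$N_j$, $t_j$ & time at which layer $j$ comes into use; $2^{t_j}=4N_j$ for $j\ge1$\\
$I_t(x)$ & dyadic interval of length $2^t$ containing $x$\\
\bottomrule
\end{tabular}
\end{center}

\section{Basic example: digits with many levels}\label{sec:example}

Each digit law will be an average of many uniform laws, on sets of very
different sizes. We call these sets \emph{levels}.

\begin{lem}[One layer of levels]\label{lem:layer}
Let $m\ge1$, let $p$ be a sufficiently large prime, and put $\kappa=(\log p)^2$.
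There are disjoint nonempty sets $\Lambda_1,\dots,\Lambda_m\subset\Z/p\Z$ such
that $H_l:=p/\#\Lambda_l$ and $\xi_l:=H_l\one_{\Lambda_l}$ satisfy
\begin{gather}
  H_1\ge p^{1/3},\qquad H_{l+1}\ge\kappa^2H_l,\qquad H_m\le p^{2/5},
  \label{eq:heights}\\
  \A_{c\in\Z/p\Z}\,\xi_l(a-c)\xi_{l'}(a'-c)\le2
  \qquad\text{if }(a,l)\ne(a',l'),\label{eq:pair}\\
  \bigl|\A_{c\in\Z/p\Z}\,\xi_l(c)\e(kc/p)\bigr|^2\le C_0\frac{H_l\log p}{p}
  \qquad\text{if }p\nmid k,\label{eq:fourier}
\end{gather}
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Independently for each residue, put it in $\Lambda_l$ with probability
$\delta_l=\frac12p^{-1/3}(2\kappa^2)^{1-l}$, $l\in[1,m]$, and otherwise in none
of the sets. For large $p$ we have $\delta_l\delta_{l'}p\ge p^{1/4}$.
Bernstein's inequality and a union bound show that, with probability tending to
$1$, for all $l,l'$ and all nonzero residues $u,k$,
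\[
  \#\Lambda_l\sim\delta_lp,\qquad
  \#\bigl(\Lambda_l\cap(\Lambda_{l'}+u)\bigr)\sim\delta_l\delta_{l'}p,\qquad
  \sum_{c\in\Lambda_l}\e(kc/p)=O\bigl(\sqrt{\delta_lp\log p}\bigr).
\]
For the second estimate, note that the pairs $\{c,c-u\}$ form a cycle. After one
pair is removed they split into two families of disjoint pairs, and within each
family the terms are independent. The three estimates imply the lemma.
\end{proof}

By Parseval's identity, \eqref{eq:fourier} gives for every real function $g$
\begin{equation}\label{eq:L2}
  \A_c\Bigl|\sum_ag(a)\bigl(\xi_l(a-c)-1\bigr)\Bigr|^2
  \le C_0H_l\log p\sum_ag(a)^2.
\end{equation}

Here is the reason for using many levels. Level $l$ spreads a point mass of size
$g$ to the height $gH_l$. If this height exceeds $\kappa$, the result occupies
negligible room. If it is at most $1/\kappa$, then by \eqref{eq:L2} a sum of
such contributions is nearly constant. At most one level falls in between, and
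it carries only the fraction $1/m$ of the mass.

\subsection{The construction}

Fix $\alpha$ and $h$. Suppose the layers before the $j$th, and the time
$N_{j-1}$, have been chosen. Put
\[
  m_j:=8^jQ_{j-1}^5,
\]
and take a prime $p_j$ to which Lemma~\ref{lem:layer} applies with $m=m_j$ and
which satisfies
\begin{equation}\label{eq:plarge}
  \log p_j\ge m_j^6+N_{j-1}.
\end{equation}
The lemma provides $\kappa_j$, $\Lambda_{j,l}$, $H_{j,l}$ and $\xi_{j,l}$, which
make up \emph{layer $j$}. Define
\[
  \xi_j:=\A_{l\in[1,m_j]}\xi_{j,l},\qquad
  \varphi_j(c):=\A_{u\in[0,2^j)}\xi_j(c-u),\qquad
  \rho_j(\theta):=\prod_{i\le j}\varphi_i\bigl(d_i(\theta)\bigr).
\]
The short average over $u$ will absorb the carries in subtraction. Finally,
choose a power of two $N_j>N_{j-1}$, large enough for
Proposition~\ref{prop:sets}, such that for every interval $I$ of at least $N_j$
integers and all $c_1,\dots,c_j$,
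\begin{equation}\label{eq:equi}
  \#\{x\in I: d_i(x\alpha)=c_i\text{ for }i\le j\}\le 2|I|/Q_j.
\end{equation}
This is possible because the rotation by $\alpha$ is uniquely ergodic.

Let $\nu$ be the measure with digit laws $\varphi_j/p_j$. It is the weak limit
of $\rho_j\lambda$, and its support is $K:=\bigcap_j\overline{\{\rho_j>0\}}$.

\begin{lem}[Size of $K$ and Fourier coefficients]\label{lem:nu}
The set $K$ has Hausdorff dimension at most $2/3$, and \eqref{eq:summable}
holds. Condition \eqref{eq:summable} remains true if each $\xi_j$ is replaced by
any convex combination of the $\xi_{j,l}$.
\end{lem}

\begin{proof}
Write $p=p_j$. By \eqref{eq:heights}, $\bigcup_l\Lambda_{j,l}$ has at most
$2p^{2/3}$ elements. So $K$ is covered by at most
$2^{j+1}Q_{j-1}p^{2/3}\le p^{2/3}\log p$ arcs of length at most $1/p$. This
gives the dimension bound.

Let $\psi(y)=\varphi_j(\lfloor py\rfloor)-1$ on $[0,1)$. Integrating separately
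over the $Q_{j-1}$ arcs on which $\rho_{j-1}$ is constant, we get
\[
  |\widehat\rho_j(k)-\widehat\rho_{j-1}(k)|
  \le\sup_{\beta\in\R}\Bigl|\int_0^1\psi(y)\e(\beta y)\,dy\Bigr|.
\]
We have $\|\widehat\psi\|_{\ell^\infty}=O(p^{-1/4})$ by \eqref{eq:fourier}, and
$\|\widehat\psi\|_{\ell^2}^2\le\max\varphi_j\le p^{2/5}$. Hence
$\|\widehat\psi\|_{\ell^4}=O(p^{-1/40})$. The Fourier coefficients of
$y\mapsto\e(\beta y)$ on $[0,1)$ are bounded in $\ell^{4/3}$ uniformly in
$\beta$. By H\"older's inequality the supremum is $O(p_j^{-1/40})$, which is
summable.
\end{proof}

\section{The maximal inequality}\label{sec:max}

We first prove the inequality in a model with dyadic intervals and no carries.
Fix a number $J\ge0$ of layers. Put $t_0=0$, $2^{t_j}=4N_j$ for $j\ge1$, and
$J(t):=\max\{j\le J:t_j\le t\}$. Let $G=\prod_{j\le J}\Z/p_j\Z$, and for
$x\in\Z$ let $b(x)\in G$ have the coordinates $b_j(x)=d_j(x\alpha)$.

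We are given a finite family of \emph{sources}. A source $z$ has a position in
$\Z$, a mass $f(z)>0$, digits $a_j(z)\in\Z/p_j\Z$ for $j\le J$, and a
\emph{rank} $k(z)\in[0,J]$. Different sources may share a position. We write
$z\in I$ and $I_t(z)$ with reference to the position, and $\|f\|$ for the total
mass. The source $z$ is \emph{present} at the times $t\ge t_{k(z)}$. We assume
that sources of rank below $j$ are thinly spread in layer $j$:
\begin{equation}\label{eq:thin}
  \frac1{|I|}\sum_{\substack{z\in I,\ k(z)<j\\ a_j(z)=a}}f(z)
  \le\frac1{\kappa_jH_{j,m_j}}
  \qquad\text{for all }j,a\text{ and all dyadic }I\text{ with }|I|\ge2^{t_j}.
\end{equation}

\begin{prop}[Weak type inequality in the model]\label{prop:model}
Under \eqref{eq:thin}, the functions
\[
  F_t(x):=2^{-t}\sum_{\substack{z\in I_t(x)\\ z\text{ present at }t}}
  f(z)\prod_{j\le J(t)}\xi_j\bigl(a_j(z)-b_j(x)\bigr)
\]
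satisfy $\#\{x:\sup_tF_t(x)>6\}\le C\|f\|$, with an absolute constant $C$.
\end{prop}

The rest of this section is the proof. It suffices to bound the supremum over
$t\le t^*$ uniformly in $t^*\ge t_J$. Dyadic intervals of length $2^{t^*}$ then
do not interact, so we work inside one of them, the \emph{top interval}. From now
on, ``interval'' means a dyadic subinterval of the top interval.

Call $I$ \emph{regular} if $\sum_{z\in I'}f(z)\le|I'|$ for every interval
$I'\supseteq I$. At most $\|f\|$ integers lie in an interval which is not
regular, and we discard them. In particular we may assume that the top interval
is regular.

We treat $b$ as a variable independent of $x$. For $E\subset\Z\times G$, let
$|E|$ be its measure under the product of the counting measure and the uniform
probability. Say that $E$ is a \emph{set of layer $j$} if membership of $(x,b)$
depends only on $I_{t_j}(x)$ and $b_1,\dots,b_j$. By \eqref{eq:equi}, such a set
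satisfies
\begin{equation}\label{eq:transfer}
  \#\{x:(x,b(x))\in E\}\le2|E|.
\end{equation}
We may therefore discard sets of any layers, as long as the sum of their
measures is $O(\|f\|)$.

\subsection{Heavy, critical and light levels}

For $|I|\ge2^{t_j}$ and $a\in\Z/p_j\Z$ define
\[
  g_j(I,a):=\frac1{|I|}\sum_{z\in I,\ a_j(z)=a}f(z),\qquad
  g_j^*(I,a):=\max_{I'\supseteq I}g_j(I',a).
\]
In layer $j$, the pair $(a,l)$ is \emph{heavy} in $I$ if
$H_{j,l}\,g_j^*(I,a)>\kappa_j$, it is \emph{light} if
$H_{j,l}\,g_j^*(I,a)\le1/\kappa_j$, and it is \emph{critical} otherwise.

Let $z$ be present at time $t$. If $j\le k(z)$, the triple $(z,j,l)$ has at time
$t$ the status of $(a_j(z),l)$ in $I_t(z)$. If $j>k(z)$, we declare it light.
The following two facts hold for pairs and for triples.
\begin{enumerate}
\item[(S1)] As the interval or the time grows, the status can only move from
  heavy towards light.
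\item[(S2)] With all other data fixed, at most one level $l$ is critical.
\end{enumerate}
The first holds because $g_j^*$ decreases as $I$ grows, and the second follows
from \eqref{eq:heights}.

We discard the set of $(x,b)$ for which some pair $(a,l)$ of layer $j$ is heavy
in an interval containing $x$ and $\xi_{j,l}(a-b_j)\ne0$. For a given pair, the
dyadic maximal inequality bounds the number of such $x$ by
$\kappa_j^{-1}H_{j,l}\sum_{a_j(z)=a}f(z)$, and the proportion of such $b$ is
$1/H_{j,l}$. So this set of layer $j$ has measure at most $m_j\|f\|/\kappa_j$.
These bounds sum to $O(\|f\|)$ by \eqref{eq:plarge}.

For $z$ present at time $t$ and $b\in G$, define
\begin{align*}
  u_j&:=\A_l\,\xi_{j,l}(a_j(z)-b_j)\one_{(z,j,l)\text{ light}},&
  \bar u_j&:=\A_l\,\one_{(z,j,l)\text{ light}},\\
  v_j&:=\A_l\,\xi_{j,l}(a_j(z)-b_j)\one_{(z,j,l)\text{ critical}},&
  R_j&:=\prod_{i\le j}(u_i+v_i),\qquad U_j:=\prod_{i>j}\bar u_i.
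\end{align*}
By (S1), $R_j$ and $U_j$ are nondecreasing in $t$. Also $R_j\le Q_j$ and
$U_j\le1$, and $U_{J(t)}=1$ because $k(z)\le J(t)$. Since
$U_{j-1}=\bar u_jU_j$, we have
\begin{equation}\label{eq:telescope}
  R_jU_j-R_{j-1}U_{j-1}=R_{j-1}v_jU_j+R_{j-1}(u_j-\bar u_j)U_j.
\end{equation}
For an interval $I$ of length $2^t\ge2^{t_j}$, put
\[
  C_j(I,b):=\frac1{|I|}\sum_zf(z)R_{j-1}v_jU_j,\qquad
  D_j(I,b):=\frac1{|I|}\sum_zf(z)R_{j-1}(u_j-\bar u_j)U_j,
\]
where the sums run over the sources in $I$ present at time $t$. These functions
depend on $b$ only through $b_1,\dots,b_j$.

If $x$ has not been discarded, the heavy levels contribute nothing, and the
product in the definition of $F_t(x)$ equals $R_{J(t)}$. Summing
\eqref{eq:telescope} over $j$ and using the regularity of $I_t(x)$, we obtain
\begin{equation}\label{eq:decomp}
  F_t(x)\le1+\sum_{j\le J(t)}C_j\bigl(I_t(x),b(x)\bigr)
  +\sum_{j\le J(t)}D_j\bigl(I_t(x),b(x)\bigr).
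\end{equation}

\subsection{The light levels}

The weights of the sources in $D_j$ change with time, so $D_j$ is not a
martingale. The next lemma uses the monotonicity of these weights instead.

\begin{lem}[Small supermartingales]\label{lem:super}
Let $\xi\ge0$ be a function on $\Z/p\Z$. Put
$\Delta g(c)=\sum_ag(a)(\xi(a-c)-1)$, and suppose that
$\A_c|\Delta g(c)|^2\le V\sum_ag(a)^2$ for all $g$. For each $a$, let
$(X_n(a))_{n\in[0,r]}$ be a supermartingale with values in $[0,\delta]$, all
with respect to one filtration, and put $M=\sum_a\E X_0(a)$.

If $c$ is uniform and independent of the filtration, then for
$0<\epsilon\le1\le B$,
\[
  \Prob\Bigl(\max_n\Delta X_n(c)>3\epsilon\Bigr)
  \le M\Bigl(\frac1B+\frac{10BV\delta}{\epsilon^3}\Bigr).
\]
\end{lem}

\begin{proof}
Write the Doob decomposition $X_n=Y_n-A_n$, where $Y_n(a)$ is a martingale and
$A_n(a)$ is predictable and nondecreasing with $A_0=0$. Fix $a$ for the moment.
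Then $\E A_r\le\E X_0$, and the conditional expectation of $A_r-A_n$ at time $n$
is at most $\delta$. From $A_r^2\le2\sum_n(A_{n+1}-A_n)(A_r-A_n)$ we get
\[
  \E A_r^2\le2\delta\,\E X_0,\qquad
  \E Y_r^2\le2\E X_r^2+2\E A_r^2\le6\delta\,\E X_0.
\]
Doob's inequality, applied for each $c$, now gives
$\Prob(\max_n\Delta Y_n(c)>\epsilon)\le6V\delta M/\epsilon^2$.

It remains to bound $-\Delta A_n$. Put $s_n=\sum_aA_n(a)$. Outside an event of
probability $M/B$ we have $s_r\le B$. Fix such an outcome, group the indices $n$
by the value of $\lfloor s_n/\epsilon\rfloor$, and mark the first index of each
group. There are at most $2B/\epsilon$ marked indices. If $n'$ is the marked
index in the group of $n$, then $\Delta A_n\ge\Delta A_{n'}-\epsilon$, because
$\xi\ge0$. So $-\Delta A_n(c)>2\epsilon$ implies $|\Delta A_{n'}(c)|>\epsilon$.
For each $n'$ the proportion of such $c$ is at most
$V\epsilon^{-2}\sum_aA_r(a)^2$. Summing over the marked indices and taking
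expectations gives the bound $4BV\delta M/\epsilon^3$. Adding the three bounds
proves the lemma.
\end{proof}

Fix $j$, a level $l$, and $b_1,\dots,b_{j-1}$. For $|I|\ge2^{t_j}$ let
\[
  X^l(I,a):=\frac1{|I|}\sum_{\substack{z\in I\text{ present}\\a_j(z)=a}}
  f(z)R_{j-1}U_j\one_{(z,j,l)\text{ light}},
\]
so that $D_j(I,b)=\A_l\sum_aX^l(I,a)(\xi_{j,l}(a-b_j)-1)$. The weight of each
source is nondecreasing in time. Hence $X^l(I,a)$ is a supermartingale as $I$
descends from the top interval towards a uniformly chosen point. It is bounded
by $Q_{j-1}/(\kappa_jH_{j,l})$. Indeed, if $(a,l)$ is light in $I$, this follows
from the definition of lightness. Otherwise only sources of rank below $j$
contribute, and \eqref{eq:thin} applies.

We use Lemma~\ref{lem:super} with $\epsilon=2^{-j}$ and $B=\sqrt{\log p_j}$. By
\eqref{eq:L2} we can take $V\delta=C_0Q_{j-1}/\log p_j$, and
$M\le2^{-t^*}Q_{j-1}\|f\|$. Summing over $l$ and averaging over
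$b_1,\dots,b_{j-1}$, we find
\begin{equation}\label{eq:light}
  \Bigl|\Bigl\{(x,b):\max_{I\ni x}D_j(I,b)>3\cdot2^{-j}\Bigr\}\Bigr|
  \le C\,\frac{m_j8^jQ_{j-1}^2}{\sqrt{\log p_j}}\|f\|\le\frac C{m_j}\|f\|.
\end{equation}
We discard these sets. The sum of the $D_j$ in \eqref{eq:decomp} is then at most
$3$.

\subsection{One critical layer}

Fix a source $z$, and choose levels $l_1,\dots,l_J$ independently and uniformly.
The times at which $(z,i,l_i)$ is critical are consecutive. If there are any,
let $\tau_i=\tau_i(z,l_i)$ be the last one. Let $E_i(z)$ be the event that
$\tau_i$ exists and no triple $(z,i',l_{i'})$ is heavy at time $\tau_i$. For
$j\ne i$, let $E_i^j(z)\supseteq E_i(z)$ be the same event with no condition on
layer $j$. Thus $E_i^j(z)$ does not depend on $l_j$.

\begin{lem}[A source is charged to few layers]\label{lem:few}
We have $\sum_i\Prob(E_i(z))\le2$, and $\sum_{i\ne j}\Prob(E_i^j(z))\le2$ for
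every $j$.
\end{lem}

\begin{proof}
Let $s_i\le\infty$ be the first time at which $z$ is present and $(z,i,l_i)$ is
not heavy, and let $s=\max_is_i$. On $E_i(z)$ we have $s_i\le s\le\tau_i$, so
$(z,i,l_i)$ is critical at time $s$. For all indices $i$ but at most one, $s$
equals $\max_{i'\ne i}s_{i'}$. This last time is independent of $l_i$, so by
(S2) the probability that $(z,i,l_i)$ is critical at it is at most $1/m_i$.
Therefore the expected number of events $E_i(z)$ which occur is at most
$1+\sum_i1/m_i\le2$. The second assertion is the same argument with layer $j$
left out.
\end{proof}

Define a function which does not depend on time by
\begin{equation}\label{eq:Phi}
  \Phi_i(z,b):=f(z)\,\E\Bigl[\one_{E_i(z)}
  \prod_{i'\le i}\xi_{i',l_{i'}}\bigl(a_{i'}(z)-b_{i'}\bigr)\Bigr].
\end{equation}
At any time $t$, the term $f(z)R_{i-1}v_iU_i$ is given by the same formula with
$E_i(z)$ replaced by another event: at time $t$ the levels chosen before layer
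$i$ are not heavy, $l_i$ is critical, and the later ones are light. By (S1) this
event is contained in $E_i(z)$. Hence
\begin{equation}\label{eq:CPhi}
  C_i(I,b)\le\frac1{|I|}\sum_{z\in I}\Phi_i(z,b).
\end{equation}
The mean of $\Phi_i(z,b)$ over $b$ is $f(z)\Prob(E_i(z))$. The dyadic maximal
inequality for each $b$, together with Lemma~\ref{lem:few}, gives
\begin{equation}\label{eq:one}
  \sum_i\Bigl|\Bigl\{(x,b):\max_{I\ni x}C_i(I,b)>1\Bigr\}\Bigr|\le2\|f\|.
\end{equation}
The $i$th set is of layer $i$, and we discard all of them.

\subsection{Two critical layers at the same time}

We have bounded each $C_i$, but we need to bound their sum. For $j<i$, let
$\Omega_{j,i}$ be the set of $(x,b)$ for which there is a regular $I\ni x$ with
$|I|\ge2^{t_i}$ and
\[
  C_j(I,b)>2^{-j}\qquad\text{and}\qquad C_i(I,b)>2^{-j}.
\]
This is a set of layer $i$. Note that the smaller index determines both
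thresholds.

\begin{lem}[Coincidences are rare]\label{lem:two}
We have $\sum_{j<i}|\Omega_{j,i}|\le C\|f\|$.
\end{lem}

\begin{proof}
Fix $j$. Write $p=p_j$, $m=m_j$ and $\epsilon=2^{-j-1}/Q_{j-1}$. For
$|I|\ge2^{t_j}$ and $c\in\Z/p\Z$ define
\[
  \Gamma(I,c):=\frac1m\sum_{(a,l)\text{ critical in }I}g_j(I,a)\,\xi_{j,l}(a-c),
\]
the pairs being those of layer $j$. Then $C_j(I,b)\le Q_{j-1}\Gamma(I,b_j)$, so
$C_j(I,b)>2^{-j}$ implies $\Gamma(I,b_j)>2\epsilon$.

\emph{Step 1: at a fixed time, $\Gamma$ is rarely large.}
Let $I$ be regular. If $(a,l)$ is not critical in $I$, then \eqref{eq:pair} and
(S2) give
\[
  \A_c\,\xi_{j,l}(a-c)\Gamma(I,c)\le\frac2m\sum_{a'}g_j(I,a')\le\frac2m.
\]
We apply Markov's inequality to these levels, and bound the contribution of the
critical level, if there is one, trivially. For every $a$ we get
\begin{equation}\label{eq:fixedtime}
  \A_l\,\A_c\,\xi_{j,l}(a-c)\one_{\Gamma(I,c)>\epsilon}
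  \le\frac1m+\frac2{m\epsilon}\le\frac3{m\epsilon}.
\end{equation}

\emph{Step 2: $\Gamma$ rarely moves while a later layer is critical.}
Let $i>j$. Call a level $l$ of layer $i$ \emph{unsteady} for $z$ if there is a
time $t$ at which $(z,i,l)$ is critical, $I_t(z)$ is regular, and
\[
  \max_c\bigl|\Gamma(I_t(z),c)-\Gamma(I_\tau(z),c)\bigr|>\epsilon,
  \qquad\text{where }\tau=\tau_i(z,l).
\]
Let $n_i(z)$ be the number of unsteady levels. We claim that
\begin{equation}\label{eq:unsteady}
  \sum_zf(z)n_i(z)\le p^5\|f\|.
\end{equation}

Put $\gamma=\epsilon/p^2$. We mark intervals from the top down. The top interval
is marked. A regular interval $I$ with $|I|\ge2^{t_j}$ is marked if
$\max_a|g_j(I,a)-g_j(I',a)|>\gamma/2$, where $I'$ is the smallest marked
interval properly containing $I$. Let $\mathcal I$ be the family of marked
intervals other than the top one.

Stop each martingale $g_j(\cdot,a)$ at the first interval which is not regular,
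or at length $2^{t_j}$, and let $\tilde g_a(x)$ be its final value. Then
$\sum_a\tilde g_a\le2$ and $\sum_x\sum_a\tilde g_a(x)=\|f\|$. The increments of a
martingale between successive stopping times are orthogonal, so
\[
  \frac{\gamma^2}4\sum_{I\in\mathcal I}|I|
  \le\sum_x\sum_a\tilde g_a(x)^2\le2\|f\|.
\]
Since marked intervals are regular, it follows that
\[
  \sum_zf(z)\,\#\{I\in\mathcal I:z\in I\}
  \le\sum_{I\in\mathcal I}|I|\le8\gamma^{-2}\|f\|.
\]

Now let $l$ be unsteady for $z$, with times $t<\tau$. Suppose no pair of layer
$j$ changes its status between $I_t(z)$ and $I_\tau(z)$. Then some
$g_j(\cdot,a)$ differs by more than $\gamma$ on these two intervals, because
$\Gamma$ is a sum of at most $p$ terms $g_j(\cdot,a)$ with coefficients at most
$p$. So $I_s(z)\in\mathcal I$ for some $s\in[t,\tau)$.

By (S2), the ranges $[t,\tau]$ belonging to different levels $l$ are disjoint.
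By (S1), the pairs of layer $j$ change status at most $2pm$ times in all along
the intervals containing $z$. Hence
$n_i(z)\le2pm+\#\{I\in\mathcal I:z\in I\}$. By \eqref{eq:plarge} we have
$2pm+8\gamma^{-2}\le p^5$, and \eqref{eq:unsteady} follows.

\emph{Step 3: the estimate of $\Omega_{j,i}$.}
Define $\Phi_i^j(z,b)$ as in \eqref{eq:Phi}, but insert in the expectation the
indicator of the following condition:
\begin{equation}\label{eq:condition}
  l_i\text{ is unsteady for }z,\qquad\text{or}\qquad
  I_{\tau_i}(z)\text{ is regular and }\Gamma(I_{\tau_i}(z),b_j)>\epsilon.
\end{equation}
Suppose $I$ is regular and $C_j(I,b)>2^{-j}$, so that
$\Gamma(I,b_j)>2\epsilon$. Then every source and level which contribute to
$C_i(I,b)$ satisfy \eqref{eq:condition}. For such $(I,b)$, inequality
\eqref{eq:CPhi} therefore holds with $\Phi_i^j$ in place of $\Phi_i$. The dyadic
maximal inequality gives
\[
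  |\Omega_{j,i}|\le2^j\sum_z\A_{b\in G}\Phi_i^j(z,b).
\]
The first alternative in \eqref{eq:condition} contributes at most
$f(z)n_i(z)/m_i$ to the mean over $b$. For the second, enlarge $E_i(z)$ to
$E_i^j(z)$. Neither this event nor $\tau_i$ depends on $l_j$ or $b_j$. So we can
average over these two variables first and use \eqref{eq:fixedtime}. With
\eqref{eq:unsteady} we obtain
\[
  |\Omega_{j,i}|\le\frac{2^jp_j^5}{m_i}\|f\|
  +\frac{6\cdot4^jQ_{j-1}}{m_j}\sum_zf(z)\Prob\bigl(E_i^j(z)\bigr).
\]
The first term is at most $2^j8^{-i}\|f\|$. By Lemma~\ref{lem:few}, the second
terms sum over $i>j$ to at most $12\cdot2^{-j}\|f\|$. Summing over the remaining
indices proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:model}]
Discard the sets $\Omega_{j,i}$. By \eqref{eq:transfer}, the total number of
discarded integers is $O(\|f\|)$. Fix a remaining $x$ and a time $t$. Let
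$j_1<j_2<\dots$ be the indices in \eqref{eq:decomp} with $C_j>2^{-j}$. Then
$C_{j_1}\le1$, since we discarded the sets in \eqref{eq:one}. Moreover
$C_{j_{r+1}}\le2^{-j_r}$, since $(x,b(x))\notin\Omega_{j_r,j_{r+1}}$. Hence
$\sum_jC_j\le1+\sum_j2^{-j}\le2$, and $F_t(x)\le1+2+3=6$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sets}}\label{sec:sets}

\subsection{Convergence of the weighted averages}

\begin{lem}[Weights with small Fourier coefficients]\label{lem:small}
Let $r$ be a step function on $\T$ with $\sup_k|\widehat r(k)|\le\eta$, where
$\eta>0$. There is $N^*=N^*(r,\alpha,\eta)$ such that, in every dynamical system
and for every $|f|\le1$,
\[
  \int\sup_{N\ge N^*}\bigl|\A_{n\in[1,N]}r(n\alpha)f(T^nx)\bigr|\,d\m(x)\le5\eta.
\]
\end{lem}

\begin{proof}
Let $q$ be a Fej\'er mean of $r$ with $\|r-q\|_1<\eta$. Then
$\A_{n\in[1,N]}|r-q|(n\alpha)\le\eta$ for large $N$, so it suffices to prove the
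bound $4\eta$ for $q$. The functions
\[
  a_N(x,\theta):=\A_{n\in[1,N]}q(\theta+n\alpha)f(T^nx)
\]
are ergodic averages on $X\times\T$. If $\sigma_f$ is the spectral measure of
$f$, then
\[
  \|a_B\|_2^2=\int\sum_k|\widehat q(k)|^2\,
  \bigl|\A_{n\in[1,B]}\e\bigl(n(k\alpha+\beta)\bigr)\bigr|^2\,d\sigma_f(\beta).
\]
The finitely many points $k\alpha$ involved are distinct. So this is at most
$2\eta^2$ for a large $B$ which does not depend on the system or on $f$. Now
$a_N$ differs from the $N$th ergodic average of $a_B$ by $O(B\|q\|_\infty/N)$.
By the dominated ergodic theorem, $a^*:=\sup_{N\ge N^*}|a_N|$ has integral at
most $3\eta$ when $N^*$ is large.

We need this bound at $\theta=0$. The function
$\psi(\theta)=\int a^*(x,\theta)\,d\m(x)$ has Lipschitz constant at most
$\|q'\|_\infty$, and $|\psi(\theta+\alpha)-\psi(\theta)|\le2\|q\|_\infty/N^*$.
Since the multiples of $\alpha$ are dense, the oscillation of $\psi$ is at most
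$\eta$ for large $N^*$. Thus $\psi(0)\le4\eta$.
\end{proof}

Put $\sigma_j=1/\max_{i\le j}\sup\rho_i$ and
$\eta_j=2^{-j}+\sup_k|\widehat\rho_j(k)-\widehat\rho_{j-1}(k)|$. For $j\ge1$ we
require the following of $N_j$.
\begin{itemize}
\item $N_j\ge2N_{j-1}$ and $N_j\ge N^*(\rho_j-\rho_{j-1},\alpha,\eta_j)$.
\item $\A_{n\in I}\rho_j(n\alpha)\ge1/2$ for every interval $I$ of at least
  $N_j$ integers.
\item $\sigma_j\ge24|h(N)|+12N^{-1/10}$ for all $N\ge N_j$.
\end{itemize}
Define a weight $0\le w\le1$ by $w(n)=\sigma_j\rho_j(n\alpha)$ for
$n\in(N_j,N_{j+1}]$, and put $W(N)=\sum_{n\le N}w(n)$. For $N\in(N_J,N_{J+1}]$
write $N_j'=\min(N,N_{j+1})$. Then
\begin{equation}\label{eq:W}
  \sum_{j\le J}\sigma_jN_j'\le12W(N).
\end{equation}
Indeed, if $N_j'\ge2N_j$, the block $(N_j,N_j']$ has weight at least
$\sigma_jN_j'/4$. The only other possibility is $j=J$ and $N<2N_J$, and then
$\sigma_JN\le2\sigma_{J-1}N_{J-1}'$. From \eqref{eq:W} we get, for $N>N_1$ and
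for $f\ge0$ on $\Z$,
\begin{equation}\label{eq:Wcons}
  W(N)\ge2|h(N)|N+N^{9/10},\qquad
  \sum_{n\le N}w(n)f(x+n)\le12W(N)\cM f(x).
\end{equation}

Let $|f|\le1$ in a dynamical system, and put
$B_N^j(x)=\A_{n\in[1,N]}\rho_j(n\alpha)f(T^nx)$. For fixed $j$, the limit
$\ell_j=\lim_NB_N^j$ exists almost everywhere. For a character in place of
$\rho_j$ this is Birkhoff's theorem on $X\times\T$, and the general case follows
by approximation with Fej\'er means. By Lemma~\ref{lem:small},
\[
  \sum_{j\ge1}\sup_{N\ge N_j}|B_N^j-B_N^{j-1}|<\infty
  \quad\text{almost everywhere}.
\]
Hence, almost everywhere, $\ell=\lim_j\ell_j$ exists and
$\sup_{N\ge N_j}|B_N^j-\ell|\to0$ as $j\to\infty$. Using \eqref{eq:W} and
$W(N)\to\infty$, we obtain
\[
  \sum_{n\le N}w(n)f(T^nx)
  =\sum_{j\le J}\sigma_j\bigl(N_j'B^j_{N_j'}-N_jB^j_{N_j}\bigr)
  =\ell\sum_{j\le J}\sigma_j(N_j'-N_j)+o\bigl(W(N)\bigr).
\]
For $f=1$ we have $\ell=1$, so the last sum is asymptotic to $W(N)$. Therefore
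\begin{equation}\label{eq:wconv}
  \frac1{W(N)}\sum_{n\le N}w(n)f(T^nx)\longrightarrow\ell(x)
  \quad\text{almost everywhere}.
\end{equation}
For the rotation by $\alpha$ and a character $f$, the limit is
$\ell(x)=f(x)\int f\,d\nu$.

\subsection{Random selection}

Put each $n$ in $S$ independently with probability $w(n)$, and let
$Y_n=\one_S(n)-w(n)$. Almost surely $w>0$ on $S$, and for all large $N$
\begin{equation}\label{eq:random}
  \Bigl|\sum_{n\le N}Y_n\Bigr|\le N^{3/5},\qquad
  \max_{d\ge1}\Bigl|\sum_{n\le N-d}Y_nY_{n+d}\Bigr|\le N^{3/5}.
\end{equation}
This follows from Hoeffding's inequality and the Borel--Cantelli lemma, after
splitting the second sum into two sums of independent terms according to the
parity of $\lfloor n/d\rfloor$. Fix such an outcome. By \eqref{eq:Wcons} we have
$\#S(N)\sim W(N)$, and (b) follows.

Let $0\le f\le1$. Expanding the square and using \eqref{eq:random} gives
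\[
  \Bigl\|\frac1{W(N)}\sum_{n\le N}Y_nf\circ T^n\Bigr\|_2^2
  \le\frac{N+2N^{8/5}}{W(N)^2}\le3N^{-1/5}.
\]
This is summable along the times at which $W$ first reaches $k^{10}$, $k\in\N$.
Along these times the averages over $S$ therefore have the limit in
\eqref{eq:wconv}. The ratio of consecutive values of $W$ at these times tends to
$1$ and $f\ge0$, so the full sequence converges. This proves (a).

For (c), let $M_k$ be the least $N$ with $W(N)\ge2^k$, and consider only large
$k$. Then $\#S(M_k)\sim2^k$, $M_k\ge2^k$ and $2^{k+1}\ge M_k^{9/10}$. Let
$f\ge0$ be in $\ell^1(\Z)$. By positivity and homogeneity, the weak type
inequality on $\Z$ follows if we show that
\begin{equation}\label{eq:target}
  \sup_k2^{-k}\sum_{s\in S(M_k)}f(x+s)\le25
\end{equation}
for all but $O(\|f\|_1)$ integers $x$.

Discard the points $n-s$ with $f(n)>2^k$ and $s\in S(M_k)$ for some $k$. Their
number is $O(\sum_n\sum_{2^k<f(n)}2^k)=O(\|f\|_1)$. Discard also the points
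where $\cM f$ or the centered Hardy--Littlewood maximal function of $f$ exceeds
$1$. For the remaining $x$, we may replace $f$ in the $k$th sum by its
restriction $f_k$ to the set of $n$ with
\[
  f(n)\le2^k\qquad\text{and}\qquad\sum_{|d|\le M_k}f(n+d)\le5M_k.
\]
By \eqref{eq:Wcons}, the $k$th term in \eqref{eq:target} is then at most
$24+Z_k(x)$, where $Z_k(x)=2^{-k}\sum_{n\le M_k}Y_nf_k(x+n)$. Since
$\sum_{n\le M_k}Y_n^2=O(2^k)$, expanding the square and using \eqref{eq:random}
gives
\[
  \|Z_k\|_2^2\le C2^{-k}\sum_{f(n)\le2^k}f(n)^2+4^{-k}M_k^{3/5}\cdot5M_k\|f\|_1.
\]
The second term is $O(M_k^{-1/5}\|f\|_1)$, so both terms sum over $k$ to
$O(\|f\|_1)$. Chebyshev's inequality now proves \eqref{eq:target}.

Calder\'on's transference principle \cite{Cal} gives \eqref{eq:weak} in every
dynamical system. Bounded functions are dense in $L^1$, so (a) implies that $S$
is $L^1$-good. \qed

\subsection{Notes to the proof}

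The passage from a weight to a set by a decreasing normalization and random
selection is that of \cite{LQRW}. The $\ell^2$ argument for (c) is a simple case
of a method of Fefferman and Christ, which was applied to sparse averages in
\cite{UZ,LaV09,Chr}.

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:res} and \ref{thm:ac}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the densities of Section~\ref{sec:example} and show that $\cM$ is of weak
type $(1,1)$. Let $f\ge0$ be finitely supported on $\Z$. Put
$j(t)=\max\{j:t_j\le t\}$ and
\[
  \mathcal D_tf(x):=2^{-t}\sum_{n\in I_t(x)}f(n)\,\rho_{j(t)}\bigl((n-x)\alpha\bigr).
\]
We claim that
\begin{equation}\label{eq:dyadic}
  \#\{x:\sup_t\mathcal D_tf(x)>36\}\le C\|f\|_1.
\end{equation}

The digit $d_i(\zeta-\theta)$ is either $d_i(\zeta)-d_i(\theta)$ or one less,
modulo $p_i$. Therefore
\begin{equation}\label{eq:carry}
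  \varphi_i\bigl(d_i(\zeta-\theta)\bigr)\le(1+2^{-i})\,
  \A_{u\in[0,2^i]}\,\xi_i\bigl(d_i(\zeta)-u-d_i(\theta)\bigr),
\end{equation}
and $\prod_i(1+2^{-i})\le3$. Given $J$, split the mass $f(n)$ equally among
sources $(n,u_1,\dots,u_J)$ with $u_i\in[0,2^i]$. Such a source has position $n$
and digits $d_i(n\alpha)-u_i$. Its rank is the number of $i\in[1,J]$ with
$f(n)>2^{t_{i-1}}$.

A source of rank below $j$ has $f(n)\le2^{t_{j-1}}$. So by \eqref{eq:equi} the
left side of \eqref{eq:thin} is at most $2^{t_{j-1}+1}/p_j$, and
\eqref{eq:thin} follows from \eqref{eq:heights} and \eqref{eq:plarge}. Thus
Proposition~\ref{prop:model} applies, for every $f$ and $J$.

Outside a set of at most $\|f\|_1$ integers $x$, we have $f\le2^t$ on $I_t(x)$
for every $t$. For such $x$, and $j=j(t)$, we split $\mathcal D_tf(x)$ into two
parts.
\begin{itemize}
\item The points with $f(n)\le2^{t_j}$ give sources which are present at time
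  $t$. By \eqref{eq:carry} they contribute at most $3F_t(x)$, for any $J\ge j$.
  Letting $J\to\infty$, we see that this part is at most $18$ for all $t$,
  outside a set of $C\|f\|_1$ integers.
\item The other points are those of $f^{(j)}:=f\one_{2^{t_j}<f\le2^{t_{j+1}}}$.
  Apply Proposition~\ref{prop:model} to $f^{(j)}$ with $J=j$. All its sources
  are then present from time $t_j$ on. So this part is at most $18$ for all $t$
  with $j(t)=j$, outside a set of $C\|f^{(j)}\|_1$ integers.
\end{itemize}
Since $\sum_j\|f^{(j)}\|_1\le\|f\|_1$, this proves \eqref{eq:dyadic}. Translating
$f$ shows that \eqref{eq:dyadic} holds for every translate of the dyadic grid.

Suppose $\cM f(x)>144$, with the value $144$ exceeded at $N\in(N_j,N_{j+1}]$.
Take $t$ with $2N\le2^t<4N$. As $N_1,N_2,\dots$ are powers of two, $j(t)=j$. For
at least half of the translates of the grid, $x$ and $x+N$ lie in the same
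interval of length $2^t$, and for these translates $\mathcal D_tf(x)>36$. Given
any finite set of such $x$, we average \eqref{eq:dyadic} over the translates
modulo a large power of two. This gives $\#\{\cM f>144\}\le2C\|f\|_1$, which by
homogeneity is the weak type inequality.

Lemma~\ref{lem:nu} and Proposition~\ref{prop:sets} now give an $L^1$-good set $S$
with $\mu_{S,\alpha}=\nu$ and $\#S(N)\ge h(N)N$ for large $N$. If $s\in S$ and
$s>N_j$, then $\rho_j(s\alpha)>0$, because the sets $\{\rho_j>0\}$ decrease. So
every limit point of $(s\alpha)_{s\in S}$ lies in $K$. Conversely, every point
of the support $K$ of $\nu$ is a limit point. \qed

\subsection{Proof of Theorem~\ref{thm:res}}

Choose the layers as before, but replace the digit $d_j(n\alpha)$ by
$n\bmod p_j$, and replace $\rho_j(n\alpha)$ by the $Q_j$-periodic function
$\tilde\rho_j(n)=\prod_{i\le j}\xi_i(n)$. The $p_j$ are distinct primes, so
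\eqref{eq:equi} holds by the Chinese remainder theorem once $N_j\ge Q_j$. This
is the only property of the digits used in Section~\ref{sec:max}. There are no
carries, so the preceding proof of the weak type inequality applies with all
$u_i=0$.

The Fourier coefficients of $\tilde\rho_j-\tilde\rho_{j-1}$ on $\Z/Q_j\Z$ are
products of those of $\tilde\rho_{j-1}$ and those of $\xi_j-1$. By
\eqref{eq:fourier} they are $O(p_j^{-1/4})$. Lemma~\ref{lem:small} and its proof
apply to the rotation by $1$ on $\Z/Q_j\Z$, with $q=r$. The rest of
Section~\ref{sec:sets} is unchanged. It gives an $L^1$-good set whose elements
beyond $N_j$ lie in $\bigcup_l\Lambda_{j,l}$ modulo $p_j$, a set of at most
$2p_j^{2/3}$ classes. \qed

\subsection{Proof of Theorem~\ref{thm:ac}}

Let $\rho$ be the given density. For $j\ge1$ choose a probability density
$\rho_j$, constant on half-open dyadic arcs of some length, with
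$\|\rho_j-\rho\|_1\le4^{-j}$. Put $\rho_0=1$ and $r_j=|\rho_j-\rho_{j-1}|$. Then
$\|r_j\|_1=O(4^{-j})$, so \eqref{eq:summable} holds.

Suppose $r_j$ is constant on the arcs $[c/q,(c+1)/q)$, and put
$d(\theta)=\lfloor q\theta\rfloor\bmod q$. As in \eqref{eq:carry}, we have
$r_j(\zeta-\theta)\le\psi(d(\zeta)-d(\theta))$, where
$\psi(c)=r_j(c/q)+r_j((c-1)/q)$ has mean $2\|r_j\|_1$. Choose $N_j$ so large
that $d(x\alpha)$ takes each value at most $2|I|/q$ times on any interval $I$
with $|I|\ge N_j$. For each $c$, apply the dyadic maximal inequality to
$n\mapsto|f(n)|\psi(d(n\alpha)-c)$. Then set $c=d(x\alpha)$ as in
\eqref{eq:transfer}, and average over translates of the grid as above. We find
that
\[
  \cM_jf(x):=\sup_{N\ge N_j}\A_{n\in[1,N]}r_j(n\alpha)|f(x+n)|
\]
satisfies $\#\{\cM_jf>2^{-j}\}\le C2^j\|r_j\|_1\|f\|_1$. These bounds sum to
$O(\|f\|_1)$. Since $\cM f$ is at most the ordinary one-sided maximal function
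plus $\sum_j\cM_jf$, the operator $\cM$ is of weak type $(1,1)$.
Proposition~\ref{prop:sets} completes the proof. \qed

\section{Measures that cannot be represented by an $L^1$-good set}\label{sec:bad}

Let $\nu$, $S$ and $\alpha$ be as in Theorem~\ref{thm:bad}. We construct
functions of small integral whose maximal function is about $1$ or more on most
of the space. One function does the work on part of the space at early times. At
later times its averages spill over to the remaining part, so a second function
has less to supply there. This way of reducing the integral step by step comes
from Ornstein's counterexample \cite{Orn}, in the form given by Tao \cite{Tao}.
The idea of using a singular distribution to confine the averages of the second
function to a prescribed set comes from \cite{BM,LaV11}.

\subsection{A nearly invariant set}

Put $\beta_j=Q_{j-1}\alpha$ and $P_jg(y)=\int g(y+Q_{j-1}\zeta)\,d\nu(\zeta)$.

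\begin{lem}[A set which is covered efficiently and left slowly]\label{lem:gadget}
Let $R\in\N$ and $\delta>0$. For all large $j$ there are a set $E\subset\T$ with
$0<\lambda(E)\le\delta$ and a function $g\ge0$ on $\T$ such that
\begin{enumerate}
\item[(a)] $P_jg\ge\one_E$ and $\int g\,d\lambda\le(1+\delta)\lambda(E)$;
\item[(b)] $\lambda\bigl(\bigcup_{s\in[0,R]}(E-s\beta_j)\bigr)\le(1+\delta)\lambda(E)$;
\item[(c)] $\int(P_j\one_E)^2\,d\lambda\le\delta\lambda(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $j$ from $p$, $L$, $\Lambda$ and $\beta$. Let $\omega$ be the
maximum in \eqref{eq:overlap}, so that $L\omega\to0$. Since $\#\Lambda\ge2$, we
have $1/\#\Lambda\le\omega$. Summing the overlaps over $u\ne0$ shows that
$\#\Lambda/p\le2\omega$. Under $\nu$, the point $Q_{j-1}\zeta$ is $(c+v)/p$
modulo $1$, where $c$ is uniform on $\Lambda$ and $v\in[0,L]$ is a real random
variable independent of $c$.

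Fix a large integer $n$, and put $\epsilon=10n^3L\omega$. This tends to $0$ as
$j\to\infty$. Let $Z$ be the union of the arcs of radius $n^2L/p$ around the
points $i\beta$, $i\in[0,n)$. Define
\[
  E=\bigcup_{c\in\Lambda}(Z-c/p),\qquad g=\#\Lambda\cdot\one_{Z+[0,L/p]},
  \qquad A=\#\Lambda\cdot\lambda(Z).
\]
Then $P_jg\ge\one_E$, $\int g\,d\lambda\le(1+1/n)A$ and
$\lambda(E)\le A\le\epsilon$.

Any translate of $Z-Z$ contains at most $10n^3L$ multiples of $1/p$. Each
nonzero residue is a difference of two elements of $\Lambda$ in at most
$\omega\#\Lambda$ ways. So the pairwise intersections of the sets $Z-c/p$ have
total measure at most $\epsilon A$, and $\lambda(E)\ge(1-\epsilon)A$.

The same count gives $\lambda(E\cap(E-y))\le\epsilon A$ whenever $y\notin Z-Z$.
The integral in (c) is the expectation of $\lambda(E\cap(E-y))$, where $y$ is
the difference of two independent copies of $(c+v)/p$. The probability that
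$y\in Z-Z$ is at most $10n^3L/\#\Lambda\le\epsilon$. So this integral is at most
$2\epsilon A$.

Finally, if the arcs around $0,\beta,2\beta,\dots$ are added one at a time, the
increments of the measure of their union are nonincreasing, by translation
invariance. So $n+R$ consecutive arcs cover measure at most
$(1+R/n)\lambda(Z)$, and the set in (b) has measure at most $(1+R/n)A$. The
lemma follows by taking first $n$ and then $j$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bad}}

By a \emph{torus system} we mean $X=\T\times\T^k$ with Haar measure and the
rotation by a vector $(\alpha,\eta_1,\dots,\eta_k)$ whose multiples by $s\in S$
have the limit distribution $\nu\times\nu_1\times\dots\times\nu_k$. Here
$\nu_i=\delta_0$ if $\eta_i=0$, in which case we call the coordinate
\emph{frozen}, and $\nu_i=\lambda$ otherwise. We write $A_Nf$ for the average
along $S(N)$. For $f\in L^1(X)$, the averages $A_Nf$ converge in $L^1$-norm to
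$Pf$, the mean of the translates of $f$ under the limit distribution. A function
on $X$ is also regarded as a function on any torus system with additional
coordinates.

We can always adjoin frozen coordinates. We can also \emph{unfreeze} any group
of frozen coordinates: for almost every choice of new rotation numbers for them,
the result is again a torus system. This follows from Weyl's criterion, since
$\lim_N\A_{s\in S(N)}\e(s\beta)=0$ for almost every $\beta$. The new operator
$P$ is the old one followed by integration over these coordinates. If the new
rotation numbers are small enough, finitely many given functions $A_Nf$ change
arbitrarily little in $L^1$.

Call $a\in(0,1]$ \emph{attainable} if there is an integer $r$ with the following
property. Given a torus system $X$, a function $0\le F\in L^1(X)$, a number
$\epsilon>0$ and a time $N^*$, there are a torus system $X'$ obtained from $X$
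by adjoining unfrozen coordinates, a function $0\le f\in L^1(X')$, and a set
$\cN$ of at most $r$ times $N\ge N^*$, such that
\begin{equation}\label{eq:attain}
  \Bigl\|\Bigl(PF-\max_{N\in\cN}A_Nf\Bigr)_+\Bigr\|_1<\epsilon,\qquad
  \|Pf-aPF\|_1<\epsilon.
\end{equation}
The number $1$ is attainable, with $f=F$ and $r=1$.

\begin{lem}[Reducing the integral]\label{lem:step}
If $a$ is attainable, then so is some $a'\le a-a^3/8$.
\end{lem}

\begin{proof}
Let $r$ correspond to $a$. Put $\gamma=a/2$ and $b=a(1-\gamma)$, and define
\[
  a':=a\bigl(e^{-\gamma}+(1-b)\gamma\bigr).
\]
Since $b\ge a/2$, we have $a'\le a(1+\gamma^2/2-b\gamma)\le a-a^3/8$. We show
that $a'$ is attainable with $2r$ times.

Let $X$, $F$ and $N^*$ be given, and let $\delta>0$ be small. We write $\approx$
and $\succeq$ for equality and inequality up to an error of $L^1$-norm
$O(\sqrt\delta)$, with a constant depending only on $r$ and $\|F\|_1$.

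\emph{The early function.} Apply the hypothesis to $F$ with error $\delta$. We
get a system $X_1$, a function $f_1$ and a set of times $\cN_1$. Take $j$ large,
and let $E$ and $g$ be given by Lemma~\ref{lem:gadget} with $R=\max\cN_1$. Form
$X_2$ by adjoining to $X_1$ frozen coordinates $y_1,\dots,y_M$, where
$M=\lfloor\gamma/\lambda(E)\rfloor$. With $\theta$ the first coordinate of
$X_1$, put
\[
  Y_i=Q_{j-1}\theta+y_i,\qquad U=\{Y_i\in E\text{ for some }i\},\qquad
  G=\sum_ig(Y_i).
\]
The $Y_i$ are uniform, independent of each other, and independent of the
coordinates of $X_1$. The rotation adds $\beta_j$ to each of them. By
Lemma~\ref{lem:gadget}(a),
\begin{equation}\label{eq:UG}
  \int\one_{U^c}=e^{-\gamma}+O(\delta),\qquad\int G=\gamma+O(\delta),\qquad
  PG\ge\one_U.
\end{equation}
Also $P\one_U\le\sum_iP_j\one_E(Y_i)$. This sum has mean at most $\gamma$ and,
by (c), variance at most $\delta$. Hence
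\begin{equation}\label{eq:leak}
  \|(P\one_U-\gamma)_+\|_1\le\sqrt\delta.
\end{equation}

Fix $\Phi\in L^1(X_1)$, and let $\Psi$ be any function of the $Y_i$ with
$\|\Psi\|_1\le1$. Then
\begin{equation}\label{eq:factor}
  \|P(\Phi\Psi)-P\Phi\cdot P\Psi\|_1\longrightarrow0\quad\text{as }j\to\infty,
  \text{ uniformly in }\Psi.
\end{equation}
Indeed, if $\Phi$ is continuous, translating it by $\zeta$ is uniformly close to
translating it by the sum of the first $j-1$ terms in the digit expansion of
$\zeta$. This sum is independent of $Q_{j-1}\zeta\bmod1$, which is the amount by
which the $Y_i$ move. The general case follows by approximation, since
$\|\Phi\Psi\|_1=\|\Phi\|_1\|\Psi\|_1$, and likewise for $P\Phi\cdot P\Psi$. We
take $j$ so large that the norm in \eqref{eq:factor} is below $\delta$ for
$\Phi=f_1$ and for $\Phi=F$. Using \eqref{eq:leak} and independence, we get
\begin{equation}\label{eq:spill}
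  P(f_1\one_{U^c})\approx aPF\cdot P\one_{U^c}\succeq bPF.
\end{equation}

\emph{The late function.} Choose $N^{**}\ge N^*$ so that
$\|A_N(f_1\one_{U^c})-P(f_1\one_{U^c})\|_1<\delta$ for all $N\ge N^{**}$. Apply
the hypothesis on $X_2$ to the function $(1-b)FG$, with error $\delta$ and
starting time $N^{**}$. We get $X_3$, $f_2$ and $\cN_2$. By \eqref{eq:factor}
and \eqref{eq:UG},
\begin{equation}\label{eq:late}
  \max_{N\in\cN_2}A_Nf_2\succeq(1-b)PF\cdot\one_U,\qquad
  Pf_2\approx a(1-b)PF\cdot PG.
\end{equation}

\emph{The sum.} Put $f=f_1\one_{U^c}+f_2$ and $\cN=\cN_1\cup\cN_2$. Let $V$ be
the set of points outside $U$ which enter $U$ within $R$ steps. It depends only
on the $Y_i$, and it has measure at most $\delta$ by
Lemma~\ref{lem:gadget}(b). So $PF\cdot\one_V\approx0$. Outside $U\cup V$ we have
$A_Nf\ge A_Nf_1$ for $N\in\cN_1$. Therefore
$\max_{\cN_1}A_Nf\succeq PF\cdot\one_{U^c}$.

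Since $\cN_2$ has at most $r$ elements, the choice of $N^{**}$ and
\eqref{eq:spill} give $\min_{\cN_2}A_N(f_1\one_{U^c})\succeq bPF$. Adding
\eqref{eq:late}, we get $\max_{\cN_2}A_Nf\succeq PF\cdot\one_U$. Altogether,
\[
  \max_{N\in\cN}A_Nf\succeq PF,\qquad
  Pf\approx aPF\cdot\bigl(P\one_{U^c}+(1-b)PG\bigr).
\]
Now unfreeze $y_1,\dots,y_M$, with rotation numbers so small that the first
relation is preserved. The second relation gets integrated over the $y_i$, and
by \eqref{eq:UG} it becomes $Pf\approx a'PF$. For small $\delta$ this is
\eqref{eq:attain} for $a'$.
\end{proof}

By Lemma~\ref{lem:step} there are arbitrarily small attainable numbers $a$. Take
$X=\T$ and $F=1$ in \eqref{eq:attain}. We get a function $f\ge0$ with
$\|f\|_1=\|Pf\|_1\le a+\epsilon$ such that $\sup_NA_Nf>1/2$ on a set of measure
at least $1-2\epsilon$. So \eqref{eq:weak} cannot hold in all dynamical systems
with one constant. The principles of Sawyer and Conze now give
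Theorem~\ref{thm:bad}. \qed

\subsection{Proof of Corollary~\ref{cor:support}}

Let $\nu$ be the measure of Section~\ref{sec:example}, which is represented at
$\alpha$ by an $L^1$-good set. Let $\nu'$ be the measure of
Theorem~\ref{thm:bad} with the same $p_j$, with $L_j=2^j$, and with
$\Lambda_j=\bigcup_l\Lambda_{j,l}$. Both measures have support $K$. By
\eqref{eq:pair}, for $u\ne0$,
\[
  \frac{\#\bigl(\Lambda_j\cap(\Lambda_j+u)\bigr)}{\#\Lambda_j}
  \le\frac{2\,\#\Lambda_j}{p_j}\le4p_j^{-1/3}.
\]
So \eqref{eq:overlap} holds, and no $L^1$-good set represents $\nu'$ at any
point. On the other hand, the uniform density on $\Lambda_j$ is a convex
combination of the $\xi_{j,l}$. By Lemma~\ref{lem:nu} and
Proposition~\ref{prop:sets}(a), $\nu'$ is a Rajchman measure, and it is
represented at $\alpha$ by a set along which the averages of bounded functions
converge almost everywhere. \qed

\end{document}
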